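\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clos}{clos}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse Scattering for Steplike Quasi-Periodic Background]{Inverse Scattering for
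Jacobi Operators with Steplike Quasi-Periodic Background: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the inverse scattering theorem of Egorova, Michor, and Teschl for
Jacobi operators with different finite-gap backgrounds on the two half-axes. The left and right
Gel'fand--Levitan--Marchenko equations produce two unit vectors in one Hilbert space, and we show
that their scalar product equals its own reciprocal. We obtain the theorem in the form in which its
authors later corrected it, under slightly weaker hypotheses. Two examples show that the original
first moment formulation is false.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the inverse scattering problem for a Jacobi operator whose coefficients
approach two different quasi-periodic finite-gap backgrounds at the two ends of the lattice.
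Solving the right and the left Gel'fand--Levitan--Marchenko (GLM) equation gives two operators.
The main difficulty is to show that they coincide, and our purpose is to simplify this step.

For Schr\"odinger operators, Deift and Trubowitz \cite{DT} showed that the step can fail without a
condition at the edge of the spectrum, and Marchenko \cite{Mar} carried it out for potentials
with finite first moment. Jacobi operators with constant background were treated by Guseinov
\cite{Gu} (see also \cite{Te}). Volberg and Yuditskii \cite{VY} developed a Hilbert space theory for
almost periodic backgrounds with a common spectrum. Egorova, Michor, and Teschl extended Marchenko's
method to one finite-gap background in \cite{EMT06} and to two arbitrary ones in \cite{EMT08}.

The result we revisit, \cite[Theorem~5.3]{EMT08}, cannot be proved exactly as printed. Khanmamedov
found an error in \cite{EMT06} which affects it, and its authors published a corrected version in
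\cite{EMT13}. That version adds a bound on the Wronskian off the spectrum and covers perturbations with
finite second or higher moment. Under first moment conditions it yields only a summable perturbation,
unless the backgrounds are constant. Theorem~\ref{thm} below contains these sufficiency results,
and its main part uses no more than the original first moment decay. We also show that the printed
statement is false in both of the respects that were corrected. We know of no earlier counterexamples.
The necessity of the conditions on the data, for which see \cite{EMT13}, is neither reproved nor used.

Our proof combines two known ideas. From \cite{VY}, in the two-component form used in \cite{KY}, we
take the view that the GLM equations construct two orthonormal systems $e_n^\pm$. The identity
$c=1$ which we establish corresponds to the uniqueness criterion of \cite[Theorem~0.3]{VY}. From
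\cite{Mar} and \cite{EMT08} we take the comparison, by Liouville's theorem, of the product
$\psi_+\psi_-$ of the Jost solutions with a product $h_+h_-$ of auxiliary functions.

The simplification comes from obtaining $h_\pm$ as factors of Cauchy transforms of spectral measures.
Their analyticity is then automatic, and one estimate serves for every band edge. This replaces the
explicit continuation formulas, the singular integral estimates, and the study of the different types
of edges in \cite{EMT08}. Moreover, the conclusion $e_n^+=e_n^-$ identifies both coefficient sequences
and the scattering data at once, so the separate argument for the diagonal coefficients disappears.

Section~\ref{secQP} lists the facts about finite-gap operators which we use. Section~\ref{secSD}
describes the scattering data and attaches a Hilbert space to them. The GLM equations are solved in
Section~\ref{secGLM}, and Section~\ref{secINV} shows that they lead to the same operator.
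Section~\ref{secEX}, which is not needed for the proof, contains the counterexamples.

\section{Finite-band backgrounds}
\label{secQP}

The material of this section is standard; see \cite[Chapters~8 and~9]{Te} and
\cite[Sections~2 and~3]{EMT06}. We write Jacobi operators and their Wronskians as
\begin{align*}
Hf(n)&=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n),\qquad a(n)>0,\\
\cW(f,g)&=a(n)\big(f(n)g(n+1)-f(n+1)g(n)\big).
\end{align*}
Values of analytic functions on the real axis are always limits from the upper half-plane $\C_+$.

Let $H_q^\pm$ be quasi-periodic finite-band operators with coefficients $a_q^\pm$, $b_q^\pm$, spectra
$\si_\pm=\bigcup_{j=0}^{g_\pm}[E_{2j}^\pm,E_{2j+1}^\pm]$, and Dirichlet eigenvalues
$\mu_j^\pm\in[E_{2j-1}^\pm,E_{2j}^\pm]$. Constant coefficients, $g_\pm=0$, are allowed. The points of
$\pa\si_+\cup\pa\si_-$ will be called \emph{edges}. Put
\[
P_\pm(z)=-\prod_{j=0}^{2g_\pm+1}\sqrt{z-E_j^\pm},\qquad
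\rho_\pm(z)=\frac{\prod_{j=1}^{g_\pm}(z-\mu_j^\pm)}{P_\pm(z)}.
\]
Inside the bands $\rho_\pm=2\pi\I w_\pm$ with $w_\pm>0$. We set $w_\pm=0$ on $\R\setminus\si_\pm$.

Let $\psi_q^\pm(z,n)$ be the solution of $H_q^\pm\psi=z\psi$ with $\psi_q^\pm(z,0)=1$ which is square
summable near $\pm\infty$ for $z\notin\si_\pm$. Let $M_\pm$ consist of those $\mu_j^\pm\notin\si_\pm$
which are poles of $\psi_q^\pm(\cdot,1)$, and $\hat M_\pm$ of those $\mu_j^\pm$ which lie in
$\pa\si_\pm$. With
\[
\de_\pm(z)=\prod_{\mu\in M_\pm}(z-\mu),\qquad
\hat\de_\pm(z)=\de_\pm(z)\prod_{\mu\in\hat M_\pm}\sqrt{z-\mu}
\]
we have the two-sided estimate
\begin{equation}\label{weight}
w_\pm\asymp|\hat\de_\pm|^2/|P_\pm|\quad\text{on }\si_\pm.
\end{equation}
We need three properties of these solutions.
\begin{enumerate}
\item[(B1)] The functions $\de_\pm\psi_q^\pm(\cdot,n)$ are holomorphic in $\C\setminus\si_\pm$ and real
on $\R\setminus\si_\pm$. The functions $\hat\de_\pm\psi_q^\pm(\cdot,n)$ are continuous on $\ol{\C_+}$
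and locally bounded there, uniformly on each half-axis $\pm n\ge\pm n_0$. Two consecutive ones
have no common zero.
\item[(B2)] Inside the bands $\cW(\ol{\psi_q^\pm},\psi_q^\pm)=\pm1/\rho_\pm$, and
\[
2\re\int\ol{\psi_q^\pm(\la,m)}\,\psi_q^\pm(\la,n)\,w_\pm\,d\la=\de(m,n).
\]
\item[(B3)] The ratio $z\psi_q^\pm(z,n\pm1)/\psi_q^\pm(z,n)$ is bounded for large $|z|$, uniformly in
$n$, and has a positive limit as $z\to\infty$.
\end{enumerate}
Set $V_\pm(\la)=\C$ for $\la\in\si_\pm$ and $V_\pm(\la)=\R$ for $\la\in\R\setminus\si_\pm$. By (B1) and
(B2), for almost every $\la$ the numbers $\psi_q^\pm(\la,n)$ and $\psi_q^\pm(\la,n\pm1)$ span
$V_\pm(\la)$ over $\R$.

Let $X_n^\pm$ be the space of functions
\[
f(z)=\sum_{m=n}^{\pm\infty}f_m\psi_q^\pm(z,m),\qquad f_m\in\R,\quad\|f\|_1=\sum|f_m|<\infty,
\]
and let $X^\pm=\bigcup_nX_n^\pm$. By (B2) we may identify $f$ with its coefficient sequence. The
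functions $\tilde f=\de_\pm f$ and $\hat f=\hat\de_\pm f$ inherit the holomorphy, reality, and
continuity in (B1). For $f\in X_n^\pm$ we have $zf\in X_{n\mp1}^\pm$, and
$f(z)/\psi_q^\pm(z,n)\to f_n$ as $z\to\infty$ by (B3).

\section{Scattering data}
\label{secSD}

Write $\si=\si_+\cup\si_-$, $\si^{(2)}=\si_+\cap\si_-$, and
$\si_\pm^{(1)}=\clos(\si_\pm\setminus\si^{(2)})$. By Jost solutions of an operator $H$ we mean
solutions of $H\psi=z\psi$ of the form
\begin{equation}\label{jost}
\psi_\pm(z,n)=\sum_{m=n}^{\pm\infty}K_\pm(n,m)\psi_q^\pm(z,m),\qquad
\lim_{n\to\pm\infty}\|K_\pm(n,\cdot)-\de(n,\cdot)\|_1=0,
\end{equation}
with real $K_\pm$. The scattering data of $H$ consist of the functions $R_\pm$, $T_\pm$ defined by
\begin{equation}\label{scat}
T_\pm(\la)\psi_\mp(\la,n)=\ol{\psi_\pm(\la,n)}+R_\pm(\la)\psi_\pm(\la,n),\qquad\la\in\si_\pm,
\end{equation}
the eigenvalues $\la_k$, and the norming constants
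$\ga_{\pm,k}=\big(\sum_n\tilde\psi_\pm(\la_k,n)^2\big)^{-1}$.

From now on there is no operator. We are given a set $\cS$ of functions $R_\pm$, $T_\pm$ on $\si_\pm$,
distinct points $\la_1,\dots,\la_p\in\R\setminus\si$, and numbers $\ga_{\pm,k}>0$. The following
conditions carry the same labels as in \cite{EMT08}.

\medskip\noindent{\bf I.}
\begin{enumerate}
\item[(a)] The values of $R_\pm$, $T_\pm$ on the lower side of $\si_\pm$ are the complex conjugates of
those on the upper side. (We therefore use only the latter.)
\item[(b)] $R_\pm=T_\pm/\ol{T_\pm}$ on $\si_\pm^{(1)}$.
\item[(c)] $1-|R_\pm|^2=(\rho_\pm/\rho_\mp)|T_\pm|^2$ on $\si^{(2)}$.
\item[(d)] $\ol{R_\pm}T_\pm+R_\mp\ol{T_\pm}=0$ on $\si^{(2)}$.
\end{enumerate}

\noindent{\bf II.} We have $T_\pm=1/(\rho_\pm W)$ for one function $W$ with the following properties.
\begin{enumerate}
\item[(a)] $\tilde W=\de_+\de_-W$ is holomorphic in $\C\setminus\si$ and real on $\R\setminus\si$. Its
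zeros there are the $\la_k$, and $\ga_{+,k}\ga_{-,k}\tilde W'(\la_k)^2=1$.
\item[(b)] $\hat W=\hat\de_+\hat\de_-W$ is continuous on $\ol{\C_+}$. Each zero $E\in\si$ of $\hat W$
lies in $\pa\si\cup(\pa\si_+^{(1)}\cap\pa\si_-^{(1)})$, and $1/\hat W(\la)=O(|\la-E|^{-1/2})$ as
$\la\to E$ in $\si$.
\item[(c)] $T_\pm(\infty)>0$, that is, $-W(z)/z$ has a positive limit at infinity.
\item[(d)] At each zero $E\in\si$ of $\hat W$ we have $(\im z)/\hat W(z)\to0$ as $z\to E$ in $\C_+$.
\end{enumerate}

\noindent{\bf III.}
\begin{enumerate}
\item[(a)] $R_\pm$ is continuous in the interior of $\si_\pm$.
\item[(b)] If $E\in\pa\si_+\cap\pa\si_-$ and $\hat W(E)\ne0$, then at $E$ the function $R_\pm$ tends to
$-1$ if $E\notin\hat M_\pm$ and to $1$ if $E\in\hat M_\pm$.
\end{enumerate}

\medskip
Only II(d) is absent from \cite{EMT08}. It is weaker than the necessary condition
$1/\hat W(z)=O(|z-E|^{-1/2-\varepsilon})$ added in \cite{EMT13}.
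\emph{We assume {\rm I(a)--(c)}, {\rm II(a)--(c)}, and {\rm III(a)} throughout, and say so when the
other three conditions are used.}

Regard $\cH=L^2(\si_+,w_+d\la)\oplus L^2(\si_-,w_-d\la)\oplus\R^p$ as a real Hilbert space. For
elements $u=(u_+,u_-,u_1,\dots,u_p)$, with $u_\pm$ complex valued, the scalar product is
\[
\langle u,v\rangle=\int_\R[u,v]\,d\la+\sum_{k=1}^pu_kv_k,\qquad
[u,v]=w_+\re(\ol{u_+}v_+)+w_-\re(\ol{u_-}v_-).
\]
Let $A$ be the self-adjoint operator which multiplies $u_\pm$ by $\la$ and $u_k$ by $\la_k$.
By II(a) there are real numbers $\nu_{\pm,k}$ with
\begin{equation}\label{nu}
\nu_{\pm,k}^2=\ga_{\pm,k},\qquad\nu_{+,k}\,\nu_{-,k}\,\tilde W'(\la_k)=-1.
\end{equation}
For $f\in X^\pm$ define $J_\pm f$ by
\begin{equation}\label{J}
(J_\pm f)_\pm=\ol f+R_\pm f,\qquad(J_\pm f)_\mp=T_\mp f,\qquad
(J_\pm f)_k=\nu_{\pm,k}\tilde f(\la_k).
\end{equation}
Then $J_\pm(zf)=AJ_\pm f$, and the relations \eqref{scat} are the first two components of the equation
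$J_+\psi_+=J_-\psi_-$. At a fixed $\la$ these two components make sense for any number
$f\in V_\pm(\la)$; a component is omitted where its weight vanishes. The next lemma is meant in this
pointwise sense.

\begin{lemma}\label{lemalg}
For almost every $\la\in\si_\pm$ the following holds. Let $f,h\in\C$ and put
$h^*=(\ol h+R_\pm h)/T_\pm$. Then
\begin{equation}\label{same}
[J_\pm f,J_\pm h]=2w_\pm\re(f\ol h+R_\pm fh)=\frac1\pi\im\frac{fh^*}{W}.
\end{equation}
Under {\rm I(d)} we also have $h^*\in V_\mp(\la)$, $J_\mp h^*=J_\pm h$, and
\begin{equation}\label{cross}
[J_\pm f,J_\mp g]=\frac1\pi\im\frac{fg}{W},\qquad g\in V_\mp(\la).
\end{equation}
\end{lemma}

\begin{proof}
Take the upper signs. Since $\rho_+T_+=\rho_-T_-$, conditions I(b) and I(c) give
$w_-|T_-|^2=w_+(1-|R_+|^2)$ on $\si_+$. Hence
\[
[J_+f,J_+h]=w_+\re\big((f+\ol{R_+f})(\ol h+R_+h)+(1-|R_+|^2)\ol fh\big)=2w_+\re(f\ol h+R_+fh),
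\]
and \eqref{same} follows from $2\pi\I w_+T_+=1/W$.

The ``$+$'' components of $J_-h^*$ and $J_+h$ agree by the definition of $h^*$. On $\si_+^{(1)}$ there
is no other component, and $h^*=2\re(h/\ol{T_+})$ is real by I(b). On $\si^{(2)}$ we have
$R_-/T_+=-\ol{R_+}/\ol{T_+}$ by I(d), so that
\[
\ol{h^*}+R_-h^*=(1-|R_+|^2)\,h/\ol{T_+}=T_-h.
\]
Thus $J_-h^*=J_+h$. In both cases $h\mapsto h^*$ maps $\C$ onto $V_-(\la)$, in the second because
$|R_+|<1$. So \eqref{same} implies \eqref{cross}.
\end{proof}

\begin{lemma}\label{lemedge}
For $f\in X^\pm$ the density $[J_\pm f,J_\pm f]$ is bounded away from the edges and is
$O(|\la-E|^{-1/2})$ at every edge $E$. If {\rm III(b)} holds and $\hat W(E)\ne0$, then for at least one
of the two signs it is $o(|\la-E|^{-1/2})$ for all $f\in X^\pm$.
\end{lemma}

\begin{proof}
By \eqref{weight} the two terms of the density satisfy
\begin{equation}\label{dens}
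w_\pm|\ol f+R_\pm f|^2\le C\frac{|\hat\de_\pm(\ol f+R_\pm f)|^2}{|P_\pm|},\qquad
w_\mp|T_\mp f|^2\le C\frac{|\hat f|^2|P_\mp|}{|\hat W|^2}
\end{equation}
on $\si_\pm$ and $\si_\mp$, respectively. By II(b), $\hat W$ has no zero in the interior of $\si_\mp$
and $P_\mp/\hat W$ is bounded on $\si_\mp$. Since $|R_\pm|\le1$, the first claim follows.

If $\hat W(E)\ne0$, the second term is bounded near $E$, and so is the first unless $E\in\pa\si_\pm$.
This leaves the case $E\in\pa\si_+\cap\pa\si_-$, where III(b) applies. Recall that $f$ is real on the
gap of $\si_\pm$ next to $E$. If $E\notin\hat M_\pm$, then $f$ is continuous at $E$, so $f(E)$ is real,
while $R_\pm\to-1$. If $E\in\hat M_\pm$, then $\sqrt{z-E}\,f$ is continuous at $E$, so
$|\la-E|^{1/2}f$ has a purely imaginary limit along the band, while $R_\pm\to1$. Either way
$\hat\de_\pm(\ol f+R_\pm f)\to0$.
\end{proof}

The bounds \eqref{dens} also show that $J_\pm:X_n^\pm\to\cH$ is bounded. It is injective as well: if
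$J_\pm f=0$, then $\hat f$ vanishes on $\si_\mp$, and hence identically by the reflection principle.

\section{The Gel'fand--Levitan--Marchenko equation}
\label{secGLM}

The GLM equations associated with $\cS$ are
\begin{equation}\label{glm}
K_\pm(n,m)+\sum_{l=n}^{\pm\infty}K_\pm(n,l)F_\pm(l,m)=\frac{\de(n,m)}{K_\pm(n,n)},\qquad
\pm m\ge\pm n,
\end{equation}
with the normalization $K_\pm(n,n)>0$ and the kernels
\begin{align*}
F_\pm(m,n)={}&2\re\int_{\si_\pm}R_\pm\psi_q^\pm(\la,m)\psi_q^\pm(\la,n)\,w_\pm\,d\la\\
&+\int_{\si_\mp^{(1)}}|T_\mp|^2\psi_q^\pm(\la,m)\psi_q^\pm(\la,n)\,w_\mp\,d\la
+\sum_{k=1}^p\ga_{\pm,k}\tilde\psi_q^\pm(\la_k,m)\tilde\psi_q^\pm(\la_k,n).
\end{align*}
By \eqref{J}, \eqref{same}, and (B2), the matrix $\de+F_\pm$ is a Gram matrix:
\begin{equation}\label{gram}
\de(m,n)+F_\pm(m,n)=\big\langle J_\pm\psi_q^\pm(\cdot,m),J_\pm\psi_q^\pm(\cdot,n)\big\rangle.
\end{equation}
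The last condition on $\cS$ involves a parameter $s\ge1$, which equals $1$ in \cite{EMT08}.

\medskip\noindent{\bf IV.}
\begin{enumerate}
\item[(a)] $|F_\pm(n,m)|\le C_\pm(n)Q_\pm(n+m)$, where $C_\pm(n)$ is nonincreasing as $n\to\pm\infty$
and $Q_\pm(j)=\sum_{i=j}^{\pm\infty}q_\pm(i)$ with $q_\pm\ge0$, $\sum_{i=0}^{\pm\infty}|i|q_\pm(i)<\infty$.
\item[(b)$_s$] The sequences $x(n)=F_\pm(n,n)$ and $x(n)=a_q^\pm(n)F_\pm(n,n+1)$ satisfy
\begin{equation}\label{var}
\sum_{n=0}^{\pm\infty}|n|^s\,|x(n+1)-x(n)|<\infty.
\end{equation}
\end{enumerate}

\medskip
\emph{We assume {\rm IV(a)} from now on.} Note that $Q_\pm$ is monotone and summable near $\pm\infty$.
The reflection $n\mapsto-n$ exchanges the two signs, so the proofs in this section are written for
``$+$'' and the index is dropped. The first one is the Fredholm argument of \cite{EMT08}, shortened by
\eqref{gram}.

\begin{lemma}\label{lemglm}
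For each $n$, equation \eqref{glm} has a unique solution $K_\pm(n,\cdot)\in\ell^1$. It is real,
$\|K_\pm(n,\cdot)-\de(n,\cdot)\|_1\to0$ as $n\to\pm\infty$, and
\begin{equation}\label{Kest}
|K_\pm(n,m)|\le C(n_0)\,Q_\pm(n+m),\qquad\pm m>\pm n\ge\pm n_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cF_n$ be the operator with kernel $F$ on $\ell^1([n,\infty))\cong X_n$. For $l\ge n\ge n_0$ we have
$|F(l,m)|\le C(n_0)Q(n+m)$. So $\cF_n$ is compact and $\|\cF_n\|\to0$ as $n\to\infty$. By \eqref{gram},
\[
\sum_mf_m\big((1+\cF_n)f\big)_m=\|Jf\|^2>0\qquad\text{for }0\ne f\in X_n.
\]
Hence $1+\cF_n$ is invertible, and $f=(1+\cF_n)^{-1}\de(n,\cdot)$ has $f_n>0$. Equation \eqref{glm} is
equivalent to $K(n,\cdot)=f/\sqrt{f_n}$. This gives existence, uniqueness, and the limit. For $m>n$ it
also follows from \eqref{glm} that $|K(n,m)|\le C(n_0)\|K(n,\cdot)\|_1Q(n+m)$.
\end{proof}

Define $\psi_\pm$ by the series in \eqref{jost}, put $\kappa_\pm(n,m)=K_\pm(n,m)/K_\pm(n,n)$, and set
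\begin{align}\label{ab}
\begin{split}
a_\pm(n)&=a_q^\pm(n)\big(K_\pm(n+1,n+1)/K_\pm(n,n)\big)^{\pm1},\\
b_+(n)&=b_q^+(n)+a_q^+(n)\kappa_+(n,n+1)-a_q^+(n-1)\kappa_+(n-1,n),\\
b_-(n)&=b_q^-(n)+a_q^-(n-1)\kappa_-(n,n-1)-a_q^-(n)\kappa_-(n+1,n).
\end{split}
\end{align}
The next lemma is proved like the recurrence for orthogonal polynomials; compare \cite[Lemma~1.4]{VY}.

\begin{lemma}\label{lemjac}
For each sign the vectors $e_n^\pm=J_\pm\psi_\pm(\cdot,n)$, $n\in\Z$, are orthonormal, and
\[
z\psi_\pm(z,n)=a_\pm(n-1)\psi_\pm(z,n-1)+b_\pm(n)\psi_\pm(z,n)+a_\pm(n)\psi_\pm(z,n+1).
\]
In particular, $a_\pm(n)=\langle Ae_n^\pm,e_{n+1}^\pm\rangle$ and
$b_\pm(n)=\langle Ae_n^\pm,e_n^\pm\rangle$.
\end{lemma}

\begin{proof}
By \eqref{gram}, the GLM equation says that
\begin{equation}\label{orth}
\langle e_n,Jf\rangle=f_n/K(n,n),\qquad f\in X_n,
\end{equation}
which gives orthonormality. Since $K$ is triangular, we can write
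\[
z\psi(z,n)=x_{-1}\psi(z,n-1)+x_0\psi(z,n)+x_1\psi(z,n+1)+f(z),\qquad f\in X_{n+2}.
\]
By \eqref{orth}, $\|Jf\|^2=\langle Ae_n,Jf\rangle=\langle e_n,J(zf)\rangle=0$, so $f=0$. Comparing the
coefficients of $\psi_q(z,n-1)$ and $\psi_q(z,n)$ gives $x_{-1}=a_+(n-1)$ and $x_0=b_+(n)$. Finally,
$x_1=\langle e_n,Ae_{n+1}\rangle=a_+(n)$.
\end{proof}

It remains to estimate the coefficients. We treat the quadratic remainder as in \cite{EMT13}, and the
constant case by the classical difference argument.

\begin{lemma}\label{lemmom}
The sequences $a_\pm-a_q^\pm$ and $b_\pm-b_q^\pm$ are summable near $\pm\infty$. Now fix a sign, assume
{\rm IV(b)}$_s$, and suppose that
\begin{equation}\label{extra}
\sum_{j=0}^{\pm\infty}|j|^{s+1}Q_\pm(j)^2<\infty,\qquad\text{or}\qquad g_\pm=0\text{ and }s=1.
\end{equation}
Then \eqref{var} holds for $K_+(n,n)$ and $a_q^+(n)K_+(n,n+1)$, respectively for $K_-(n,n)$ and
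$a_q^-(n)K_-(n+1,n)$, and
\begin{equation}\label{moment}
\sum_{n=0}^{\pm\infty}|n|^s\big(|a_\pm(n)-a_q^\pm(n)|+|b_\pm(n)-b_q^\pm(n)|\big)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $r_i(n)=\sum_{l>n}\kappa(n,l)F(l,n+i)$ for $i=0,1$. By \eqref{glm} and \eqref{Kest},
\begin{equation}\label{diag}
K(n,n)^{-2}-1=F(n,n)+r_0(n),\qquad-\kappa(n,n+1)=F(n,n+1)+r_1(n),
\end{equation}
and $|r_i(n)|\le C\sum_{j>2n}Q(j)^2$ for $n\ge0$. Both expressions in \eqref{diag} are therefore
$O(Q(2n))$, which proves the first claim. In view of \eqref{ab}, \eqref{diag}, and $K(n,n)\to1$, the
other claims follow once $r_0$ and $a_qr_1$ satisfy \eqref{var}. Under the first alternative in
\eqref{extra} this is clear, because $\sum n^s|r_i(n)|<\infty$.

If $g_+=0$, then $F(l,m)=F(l+m)$ depends only on $l+m$, and
$d(n)=\sum_{j\ge2n}|F(j)-F(j+2)|$ is summable by IV(b)$_1$. The sequence $\kappa_n(j)=\kappa(n,n+j)$
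solves
\[
\kappa_n(j)+\sum_{l\ge1}\kappa_n(l)F(2n+l+j)=-F(2n+j),\qquad j\ge1.
\]
Subtracting the equation for $n+1$ and using $\|\cF_n\|\to0$, we get
$\|\kappa_n-\kappa_{n+1}\|_1\le Cd(n)$ for large $n$. Hence $|r_i(n)-r_i(n+1)|\le Cd(n)Q(2n)$, and this
suffices since $nQ(2n)$ is bounded.
\end{proof}

\section{The inverse scattering problem}
\label{secINV}

\begin{theorem}\label{thm}
Let $\cS$ satisfy {\rm I(a)--(c)}, {\rm II(a)--(c)}, {\rm III(a)}, and {\rm IV(a)}.
\begin{enumerate}
\item[(i)] The GLM equations \eqref{glm} are uniquely solvable, their solutions obey \eqref{Kest}, and
the sequences $a_\pm-a_q^\pm$, $b_\pm-b_q^\pm$ defined by \eqref{ab} are summable near $\pm\infty$.
\item[(ii)] If {\rm I(d)}, {\rm II(d)}, and {\rm III(b)} hold, then $a_+=a_-$ and $b_+=b_-$. The Jacobi
operator with these coefficients has the Jost solutions $\psi_\pm$ and the scattering data $\cS$.
\item[(iii)] On each side on which {\rm IV(b)}$_s$ and \eqref{extra} hold, $K_\pm$ satisfies the
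estimates of Lemma~\ref{lemmom} and the $s$-th moment \eqref{moment} is finite.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~5.3 of \cite{EMT08} is this statement for $s=1$ with II(d) and \eqref{extra} left out.
Section~\ref{secEX} shows that neither can be left out. By Minkowski's inequality the series in
\eqref{extra} converges if $\sum|i|^{1+s/2}q_\pm(i)<\infty$. For $s\ge2$ this follows from the hypothesis
$\sum|i|^sq_\pm(i)<\infty$ of \cite{EMT13}, so the corrected theorem is included.
\end{remark}

Parts (i) and (iii) were proved in Section~\ref{secGLM}. For (ii) we show in three lemmas that
$e_n^+=e_n^-$, assuming all conditions in I--III.

Let $\Sigma$ be the finite set formed by the edges and the $\la_k$, and write $y=\im z$. For
$u,v\in J_+X^+\cup J_-X^-$ consider the Cauchy transform
\[
\cC(u,v)(z)=\int_\R\frac{[u,v](\la)}{\la-z}\,d\la+\sum_{k=1}^p\frac{u_kv_k}{\la_k-z}.
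\]
It satisfies $z\,\cC(u,v)\to-\langle u,v\rangle$ as $z\to\infty$. By Lemma~\ref{lemedge} and the
Cauchy--Schwarz inequality, $[u,v]$ is bounded away from the edges. Hence $\cC(u,v)(\cdot+\I y)$
converges as $y\downarrow0$, almost everywhere and in $L^2_{\rm loc}(\R\setminus\Sigma)$, to a function
with imaginary part $\pi[u,v]$. At an edge $E$ we have $[u,v]=O(|\la-E|^{-1/2})$, and therefore
\begin{equation}\label{half}
\cC(u,v)(z)=O(y^{-1/2}),\qquad z\to E\text{ in }\C_+.
\end{equation}
Indeed, $|\la-E|^{-1/2}|\la-z|^{-1}\le\omega(\la-E)+\omega(\la-\re z)$, where
$\omega(t)=|t|^{-1/2}(t^2+y^2)^{-1/2}$ has integral $Cy^{-1/2}$. If $[u,v]=o(|\la-E|^{-1/2})$, then
\eqref{half} holds with $o$ in place of $O$, since the complement of any neighborhood of $E$
contributes $O(1)$.

\begin{lemma}\label{lemliou}
Let $\Phi$ be holomorphic in $\C_+$ and tend to zero at infinity. Suppose that
\begin{enumerate}
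\item[(a)] $\Phi(\cdot+\I y)$ converges in $L^1_{\rm loc}(\R\setminus\Sigma)$ to a function with
imaginary part $\pi[u,v]$;
\item[(b)] $\Phi(z)-u_kv_k/(\la_k-z)$ is bounded near each $\la_k$;
\item[(c)] $y\,\Phi(z)\to0$ as $z$ tends to any edge.
\end{enumerate}
Then $\Phi=\cC(u,v)$.
\end{lemma}

\begin{proof}
By (a) and Morera's theorem, $D=\Phi-\cC(u,v)$ extends by reflection to $\C\setminus\Sigma$. By (b) the
singularities $\la_k$ are removable. At an edge, which we take to be $0$, let $D=\sum d_jz^j$ be the
Laurent series. On the circle $|z|=r$ we have $|z^2-r^2|=2r|y|$. So (c) and \eqref{half} give, for
$j\ge0$,
\[
d_{-j-3}-r^2d_{-j-1}=\frac1{2\pi\I}\oint_{|z|=r}(z^2-r^2)z^jD(z)\,dz=o(r^{j+2}),\qquad r\to0.
\]
Hence $d_{-j-1}=0$. Thus $D$ is entire, and it vanishes by Liouville's theorem.
\end{proof}

For the next two lemmas fix $n$, and abbreviate $\psi_\pm=\psi_\pm(\cdot,n)$.

\begin{lemma}\label{lemfac}
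There are functions $\phi_\pm$, holomorphic in $\C_+$, such that
\begin{equation}\label{fac}
\cC(J_\pm f,e_n^\pm)=f\phi_\pm\qquad\text{for all }f\in X_n^\pm.
\end{equation}
\end{lemma}

\begin{proof}
Take the upper sign and $z\in\C_+$. The sequence $\xi(m)=\cC(J_+\psi_q^+(\cdot,m),e_n^+)(z)$ is bounded
for $m\ge n$. Since $\cC(Au,v)-z\,\cC(u,v)=\langle u,v\rangle$, equation \eqref{orth} gives
\[
(H_q^+-z)\xi(m)=\langle J_+\psi_q^+(\cdot,m),e_n^+\rangle=0,\qquad m>n.
\]
The Wronskian of $\xi$ with the decaying solution $\psi_q^+(z,\cdot)$ is thus constant for $m\ge n$ and
tends to zero. So $\xi(m)=\psi_q^+(z,m)\phi_+(z)$ for $m\ge n$, where $\phi_+$ is holomorphic by (B1).
Now multiply by $f_m$ and sum.
\end{proof}

The functions $W\phi_\pm$ play the role of $h_\mp$ in \cite{EMT08}. The following identity is the core
of the proof.

\begin{lemma}\label{lemkey}
For $u=e_n^+$ and $v=e_n^-$ we have
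\begin{equation}\label{key}
\frac{\psi_+\psi_-}{W}=\cC(u,v)=W\phi_+\phi_-,
\end{equation}
and consequently $u=v$.
\end{lemma}

\begin{proof}
Since $u$ and $v$ are unit vectors, \eqref{fac} gives $\psi_\pm\phi_\pm\sim-1/z$ at infinity. Together
with (B3) and II(c) this shows that, for some $c>0$,
\begin{equation}\label{infty}
\frac{\psi_+\psi_-}{W}\sim-\frac cz,\qquad W\phi_+\phi_-\sim-\frac1{cz},\qquad z\to\infty.
\end{equation}
So \eqref{key} implies $c=\langle u,v\rangle=1/c$. Then $\langle u,v\rangle=1$, and hence $u=v$.

To prove \eqref{key} we apply Lemma~\ref{lemliou} twice. The function
$\psi_+\psi_-/W=\hat\psi_+\hat\psi_-/\hat W$ is continuous on $\ol{\C_+}\setminus\Sigma$ and real on the
gaps of $\si$. It satisfies (a) by \eqref{cross}, (b) by \eqref{nu}, and (c) by II(d).

Now let $\Phi=W\phi_+\phi_-$. Given any real point $E$, use (B1) to choose $f\in X_n^+$ and
$g\in X_n^-$ with $\hat f(E)\hat g(E)\ne0$. By \eqref{fac},
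\begin{equation}\label{local}
\Phi=\frac{\hat W}{\hat f\hat g}\;\cC(J_+f,u)\;\cC(J_-g,v),
\end{equation}
and the first factor is continuous near $E$.

\emph{Condition} (c). Let $E$ be an edge. Both Cauchy transforms in \eqref{local} are $O(y^{-1/2})$. If
$\hat W(E)=0$, the first factor tends to zero. Otherwise one of the two transforms is $o(y^{-1/2})$ by
Lemma~\ref{lemedge}.

\emph{Condition} (b). Let $E=\la_k$. The first factor in \eqref{local} equals
$\tilde W/(\tilde f\tilde g)$. So $\Phi$ has at most a simple pole, with residue
$\tilde W'(\la_k)\nu_{+,k}\nu_{-,k}u_kv_k=-u_kv_k$.

\emph{Condition} (a). Convergence in $L^1_{\rm loc}(\R\setminus\Sigma)$ follows from \eqref{local},
because both transforms converge in $L^2_{\rm loc}$. Take imaginary parts of the boundary values in
\eqref{fac}. By real linearity we obtain, for almost every $\la$ and all numbers $f\in V_+(\la)$,
$g\in V_-(\la)$,
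\begin{equation}\label{bv}
\im(f\phi_+)=\pi[J_+f,u],\qquad\im(g\phi_-)=\pi[J_-g,v].
\end{equation}
Off $\si$ this says that $\phi_\pm$ are real, and then so is $\Phi$. On $\si_+$ the first equation and
\eqref{same} give $\im(f\phi_+)=\im(f\psi_+^*/W)$ for all $f\in\C$, that is, $W\phi_+=\psi_+^*$. By
Lemma~\ref{lemalg} we may put $g=\psi_+^*$ in the second equation, and we get
\[
\im\Phi=\im(\psi_+^*\phi_-)=\pi[J_-\psi_+^*,v]=\pi[u,v].
\]
On $\si_-$ the same argument applies with the signs exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(ii)}]
We now know that $e_n^+=e_n^-$ for all $n$. By Lemma~\ref{lemjac}, $a_+=a_-$ and $b_+=b_-$, and
$\psi_\pm$ are Jost solutions of the resulting operator $H$. Written out in components, $e_n^+=e_n^-$
consists of the scattering relations \eqref{scat} and the equations
\begin{equation}\label{prop}
\nu_{+,k}\tilde\psi_+(\la_k,n)=\nu_{-,k}\tilde\psi_-(\la_k,n).
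\end{equation}
Since $H$ is unitarily equivalent to a restriction of $A$, it has no eigenvalues other than the
$\la_k$. Letting $n\to+\infty$ and using (B2) gives $\cW(\ol{\psi_+},\psi_+)=1/\rho_+$. By \eqref{scat},
$\cW(\psi_-,\psi_+)=W$ on $\si_+$, and hence everywhere. Green's formula for the derivative of the
Wronskian at a zero \cite[Lemma~2.4]{Te} and \eqref{nu} yield
\[
\sum_{n\in\Z}\tilde\psi_-(\la_k,n)\tilde\psi_+(\la_k,n)=-\tilde W'(\la_k)=\frac1{\nu_{+,k}\nu_{-,k}}.
\]
By \eqref{prop} this means $\sum_n\tilde\psi_\pm(\la_k,n)^2=1/\ga_{\pm,k}$. So each $\la_k$ is an
eigenvalue of $H$ with the prescribed norming constants.
\end{proof}

\section{Two counterexamples}
\label{secEX}

Both examples satisfy every hypothesis of \cite[Theorem~5.3]{EMT08}. In both, $H_q^+=H_q^-=H_q$ and
$p=0$, and we drop the sign from $\si$, $P$, $\rho$, $w$, $E_j$, and $\mu_j$. Then
$\hat\de_+\hat\de_-=\prod_j(z-\mu_j)$, so that $\hat W=P/T_\pm$.

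\begin{example}[Condition II(d) is needed]
For any $H_q$ let
\[
R_\pm=0,\qquad T_\pm=\E^{\tau},\qquad\tau(z)=\prod_j\sqrt{\frac{z-E_{2j+1}}{z-E_{2j}}}.
\]
For $z\in\C_+$, the argument of $\tau(z)$ is half the angle under which $\si$ is seen from $z$. Hence
$\re\tau>0$ off $\si$, while $\tau$ is purely imaginary on the bands. So $\hat W=P\E^{-\tau}$ is
continuous on $\ol{\C_+}$ and has modulus $|P|$ on $\si$. All conditions except II(d) hold, III(b) being
void. But $F_\pm=0$, so the GLM equations return $H_q$. Its transmission coefficient is $1$ and not
$\E^\tau$.
\end{example}

\begin{example}[Conditions I--IV with $s=1$ do not give a finite first moment]
Let $a_q=1$ and $b_q(n)=(-1)^n\beta$ with $\beta=2/\sqrt3$. Then $\si=\{\beta\le|\la|\le2\beta\}$ and
$\mu_1=-\beta$. The right and the left band, each taken with both its sides, are parametrized by
\[
\la=\pm\zeta(\theta),\qquad\zeta(\theta)=\sqrt{\beta^2+4\cos^2\theta},\qquad\theta\in\R/\pi\Z,
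\]
in such a way that $\theta\mapsto-\theta$ exchanges the sides and
\[
\psi_q^+(\la,n)=\E^{\I n\theta}\begin{cases}1,&n\text{ even},\\
2\cos\theta/(\la+\beta),&n\text{ odd},\end{cases}\qquad
w\,|d\la|=\Big(1+\frac\beta\la\Big)\frac{d\theta}{2\pi}.
\]

\emph{The data.} Put $\eta(t)=\frac12\exp(\I\sign(t)|t|^{1/2})$. Choose $\pi$-periodic functions
$R_1,R_2$ of modulus $\frac12$ with $R_j(-\theta)=\ol{R_j(\theta)}$, smooth away from $0$ and
$\frac\pi2$, such that
\[
-R_1=R_2=\eta(\theta)\ \text{ near }0,\qquad
R_1=\eta(\theta-\tfrac\pi2),\ R_2=\tfrac12\ \text{ near }\tfrac\pi2.
\]
Let $R_+$ be $R_1$ on the right band and $R_2$ on the left band, and let $R_-=-\ol{R_+}$ and
$T_\pm=\sqrt3/2$. Then $\hat W$ is a constant multiple of $P$, so all of I--III hold, including II(d).
Since $\psi_q^-=\ol{\psi_q^+}$ on $\si$, we have $F_-=-F_+$.

\emph{The kernel.} With $k=\lfloor(n+m)/2\rfloor$ and
\[
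S(k)=\int_0^\pi\E^{2\I k\theta}(R_1+R_2)\frac{d\theta}{2\pi},\qquad
D(k)=\int_0^\pi\E^{2\I k\theta}\frac\beta\zeta(R_1-R_2)\frac{d\theta}{2\pi},
\]
the kernel $F_+(n,m)$ equals $S(k)+(-1)^nD(k)$ if $n+m$ is even and $(D(k)+D(k+1))/\beta$ if $n+m$ is
odd. Expand $\eta$ in powers of $|t|^{1/2}$ and use the Fourier transforms of $\sign(t)|t|^{1/2}$,
$|t|$, and $\sign(t)|t|^{3/2}$; the rest of the expansion has an integrable third derivative. For a
smooth cutoff $\chi$ equal to $1$ near $0$ this gives
\[
\int\E^{2\I kt}\eta(t)\chi(t)\frac{dt}{2\pi}=\alpha(k)+O(|k|^{-5/2}),\qquad
\alpha(k)=c_1\frac{\sign k}{|k|^{3/2}}+\frac{c_2}{k^2},
\]
with real constants $c_1\ne0$ and $c_2$. The smooth function $\beta/\zeta$ equals $\frac12$ at $0$ and
$1$ at $\frac\pi2$. Up to errors $O(|k|^{-5/2})$ we thus have $S(k)=(-1)^k\alpha(k)$ and
$D(k)=((-1)^k-1)\alpha(k)$, so that
\begin{equation}\label{Fex}
F_+(n,m)=O(|k|^{-5/2})+\alpha(k)\cdot\begin{cases}1,&n,m\text{ odd},\\
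2(-1)^k-1,&n,m\text{ even},\\-\sqrt3,&n+m\text{ odd}.\end{cases}
\end{equation}
Hence IV(a) holds with $q_\pm(j)=(1+|j|)^{-5/2}$. Moreover, $F_+(n,n)=\alpha(n)$ and
$F_+(n,n+1)=-\sqrt3\,\alpha(n)$ up to $O(|n|^{-5/2})$. So IV(b)$_1$ holds on both sides.

\emph{The coefficients.} For $l>n>0$, equations \eqref{glm} and \eqref{Kest} give
$\kappa_+(n,l)=-F_+(n,l)+O\big(n^{-1/2}(n+l)^{-3/2}\big)$. Note that $(2(-1)^k-1)^2=5-4(-1)^k$ and
$\sum_{k>n}\alpha(k)^2=c_1^2/(2n^2)+O(n^{-5/2})$. From \eqref{Fex} we therefore get
\[
r_0(n)=-\sum_{l>n}F_+(n,l)^2+O(n^{-5/2})=-\big(3+(-1)^n\big)\frac{c_1^2}{n^2}+O(n^{-5/2}).
\]
Inserting this into \eqref{diag} and \eqref{ab} yields
\[
a_+(n)=1-(-1)^n\frac{c_1^2}{n^2}+O(n^{-5/2}),\qquad n\to+\infty.
\]
Thus $\sum_{n>0}n|a_+(n)-a_q(n)|=\infty$. In this example the series in \eqref{extra} diverges only
logarithmically.
\end{example}

\end{document}
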